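\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cart}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The $a$-numbers of curves in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
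We prove that every smooth projective curve of genus $g$ in characteristic $3$ has
$a$-number at most $(5g+20)/9$, and that every integer between $0$ and $5g/9$ is the
$a$-number of such a curve. The set of $a$-numbers in genus $g$ is determined exactly
when $g\equiv3\pmod 9$, and up to at most two values for every $g$. It follows that
the $a$-number of a van der Geer--van der Vlugt curve of genus $3^h$, $h\ge2$, is
within $2$ of the maximum over all curves of that genus. It also follows that the
bound conjectured by van der Geer holds in characteristic $3$, but is not optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a
smooth projective irreducible curve of genus $g$ over $k$. The $a$-number $a(X)$ is
the dimension of the space of regular exact differentials on $X$. Thus $a(X)=g-m$,
where $m$ is the rank of the Cartier operator $\Cart$ on $H^0(X,\omega_X)$. Principally
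polarized abelian varieties of dimension $g$ realize all $a$-numbers from $0$ to $g$,
but in large genus Jacobians do not. This paper is about the values that do occur.

Ekedahl proved that $m=0$ forces $g\le p(p-1)/2$ \cite{Ek}. Re extended this to
$g\le pm+(m+1)p(p-1)/2$ \cite{Re}, and Zhou obtained $g\le p+p(p-1)/2$ when $m=1$
\cite{Zh}. Van der Geer conjectured that the optimal result is
\begin{equation}\label{eq-vdG}
  g\le pm+\frac{p(p-1)}2
\end{equation}
\cite[Conjecture~14.3]{vdG}. For $p=2$ the locally exact differentials form a theta
characteristic, and \eqref{eq-vdG} is Clifford's theorem; see \cite{SV}. For $p=3$,
Re's theorem gives $a(X)\le(5g+3)/6$, while \eqref{eq-vdG} reads $a(X)\le(2g+3)/3$.

More is known for curves of special shape. Elkin treated cyclic covers of the line
\cite{El}, Frei treated hyperelliptic curves \cite{Fr}, and Booher and Cais bounded
the $a$-number of an Artin--Schreier cover in terms of its ramification \cite{BC}.
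Almeida Filho, Tafazolian and Vieira \cite{ATV} computed all Cartier ranks of the van
der Geer--van der Vlugt curves
\begin{equation}\label{eq-CR}
  C_R\colon\quad y^p-y=xR(x),\qquad R\text{ additive of degree }p^h,\quad p\text{ odd}.
\end{equation}
For $h\ge2$ they found $a/g=(2p-1)/(3p)$, which is the largest value among the curves
$y^p-y=f(x)$ with $\deg f=p^h+1$. For $p=3$ this ratio is $5/9$.

\subsection*{Main results}
We show that in characteristic $3$ the ratio $5/9$ governs all curves.

\begin{mainthm}\label{thm-A}
Every curve $X$ of genus $g$ in characteristic $3$ satisfies
\[
  a(X)\le\frac{5g+20}{9}.
\]
\end{mainthm}

There is no hypothesis on the gonality, the automorphisms or the $p$-rank of $X$. The
next theorem is a converse.

\begin{mainthm}\label{thm-B}
Let $k$ have characteristic $3$. For all integers $g\ge0$ and $0\le a\le5g/9$ there is
a curve over $k$ of genus $g$ and $a$-number $a$. If $g\equiv3\pmod9$, then the set of
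$a$-numbers of curves of genus $g$ over $k$ is exactly
\[
  \Big\{0,\,1,\,\dots,\,\frac{5g+12}9\Big\}.
\]
\end{mainthm}

So the largest $a$-number in genus $g$ is $5g/9+O(1)$, and the integer part of the
bound in Theorem~\ref{thm-A} is attained for infinitely many $g$. For any given $g$,
at most two values of $a$ are left undecided (Remark~\ref{rem-window}).

\begin{mainthm}\label{thm-C}
Van der Geer's inequality \eqref{eq-vdG} holds for $p=3$, and it is strict whenever
$m\ge3$.
\end{mainthm}

The method uses that the bundle of locally exact differentials has rank $2$. It does
not settle the problem for $p\ge5$; see Question~\ref{q-general}.

\subsection*{Relation to earlier methods}
Let $B$ be the bundle of locally exact differentials, with Raynaud's alternating
pairing \cite{Ra}. We first bound the number of sections of twists of $B$ by a Chern
class computation on symmetric products. This idea, including the use of Krawtchouk
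polynomials, comes from the work of Cilleruelo and Sols on rank two bundles over
$\mathbb C$ \cite{CS}. It proves Theorem~\ref{thm-A} unless a line subbundle of $B$
has many sections.

In the remaining case we apply the linear Kneser theorem of Hou, Leung and Xiang
\cite{HLX} over a rational subfield of $k(X)$, as is done for other purposes in
\cite{CZ}. This produces a cover $\pi\colon X\to Y$ such that the regular exact
differentials generate a nonspecial Lagrangian subbundle of $\pi_*B$. Direct images of
$B$ also appear in \cite{BC}. We estimate the degree of the subbundle with the
canonical connection, as in Sun's work on Frobenius direct images \cite{Su}, and with
the products given by the pairing. The construction of the Lagrangian subbundle and
the combination of these estimates are the new steps.

\subsection*{Organization}
Section~\ref{sec-prelim} contains the tools. Section~\ref{sec-lines} studies the line
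subbundles of $B$, and Section~\ref{sec-lagr} constructs the Lagrangian subbundle.
Theorems~\ref{thm-A} and~\ref{thm-B} are proved in Sections~\ref{sec-A}
and~\ref{sec-B}. Section~\ref{sec-cons} contains Theorem~\ref{thm-C} and other
consequences.

\section{Preliminaries}\label{sec-prelim}

From now on $k$ has characteristic $3$. Curves are smooth, projective and
irreducible, subbundles are saturated, and $\Fr$ is the absolute Frobenius. We write
$K=k(X)$, and $\Omega_K$ for the space of rational differentials on $X$.

\subsection{Exact differentials}
Put
\[
  B=\ker(\Cart\colon\Fr_*\omega_X\to\omega_X),\qquad V=H^0(X,B),\qquad a=\dim V=a(X).
\]
A function $u$ acts on $B$ by $u*\eta=u^3\eta$. The symbol $*$ distinguishes this
action from ordinary multiplication of differentials. If $t$ is a local parameter,
then $dt$ and $t\,dt$ form a local basis of $B$. The formula
\[
  \pair{du}{dv}=\Cart(u\,dv)
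\]
defines an alternating $\cO_X$-bilinear pairing $B\times B\to\omega_X$
\cite[\S4.1]{Ra}. It is perfect, since $\pair{dt}{t\,dt}=dt$. Hence
$\det B\cong\omega_X$. We write $B_K$ for the generic fiber of $B$.

If a line bundle $N$ has a nonzero map to $B\subset\Fr_*\omega_X$, then adjunction
gives a nonzero map $N^{\otimes3}\to\omega_X$. Therefore
\begin{equation}\label{eq-tango}
  3\deg N\le2g-2 .
\end{equation}

Let $\pi\colon X\to Y$ be a separable cover of degree $e$, and let $F=k(Y)$. The trace
$\Tr_{K/F}$ maps $\pi_*\omega_X$ to $\omega_Y$. The form
$\Tr_{K/F}\pair{\cdot}{\cdot}$ is alternating and nondegenerate on the
$2e$-dimensional $F$-vector space $B_K$.

\subsection{Products of subspaces}
For subspaces $U,T$ of a field, $UT$ denotes the span of the products.

\begin{theorem}[\cite{HLX}]\label{thm-kneser}
Let $F/E$ be a finite separable field extension, and let $U,T\subseteq F$ be nonzero
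$E$-subspaces. Let $H$ be the intermediate field $\{u\in F:uUT\subseteq UT\}$. Then
\[
  \dim_EUT\ge\dim_EU+\dim_ET-[H:E].
\]
\end{theorem}

The following standard fact will control the field $H$.

\begin{lemma}\label{lem-primitive}
Let $Y\to\mathbb P^N$, $N\ge2$, map a curve birationally onto a nondegenerate image.
Let $x\colon Y\to\Pone$ be given by a general pencil of hyperplanes. Then $k(Y)/k(x)$
is separable and has no proper intermediate field.
\end{lemma}

\begin{proof}
A general hyperplane meets the image transversally, so $x$ is separable. Let $I$ be the
variety of triples $(Q,Q',H)$, where $Q,Q'\in Y$ have distinct images and $H$ is a
hyperplane containing both images. It is a $\mathbb P^{N-2}$-bundle over an open subset
of $Y\times Y$, so it is irreducible. It dominates the dual projective space. By
Bertini's irreducibility theorem \cite[Th\'eor\`eme~6.10]{Jo}, the preimage in $I$ of a
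general line is irreducible. This preimage is obtained from $Y\times_{\Pone}Y$ by
removing the diagonal and a finite set. So the monodromy group of $x$ is doubly
transitive, and hence primitive.
\end{proof}

We also use Hopf's lemma. Let $E$ be a vector bundle on a curve with $h^0(E)>0$, and let
$A$ be a line bundle with $h^0(A)>0$. The kernel of the multiplication map on
$H^0(E)\otimes H^0(A)$ contains no nonzero decomposable tensor. Counting the dimension
of the Segre variety gives
\begin{equation}\label{eq-hopf}
  h^0(E\otimes A)\ge h^0(E)+h^0(A)-1 .
\end{equation}

\subsection{Vanishing at general points}
Let $E$ be a vector bundle on a curve $Y$, and let $T\subseteq H^0(Y,E)$ be a subspace.
For an effective divisor $D$ put $T(-D)=T\cap H^0(E(-D))$. Let $\varphi_j(T)$ be the
rank of the subsheaf generated by $T(-D)$, where $D$ is a general effective divisor of
degree $j\ge0$. This sequence is nonincreasing. Vanishing at one more general point
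imposes exactly $\varphi_j(T)$ conditions on $T(-D)$. Consequently
\begin{equation}\label{eq-general}
  \dim T(-D)=\dim T-\sum_{i=0}^{j-1}\varphi_i(T),\qquad
  \dim T=\sum_{i\ge0}\varphi_i(T).
\end{equation}

\section{Line subbundles}\label{sec-lines}

Theorem~\ref{thm-A} is trivial if $g\le1$ or $a=0$. Until the end of
Section~\ref{sec-A} we assume $g\ge2$ and $a\ge1$. With $L$ running over the line
subbundles of $B$, define
\[
  d=\max_L\deg L,\qquad r=\max_Lh^0(L),\qquad \gamma=d+2-a .
\]
The two maxima need not be attained by the same $L$. The next proof adapts the
argument of \cite{CS}.

\begin{proposition}\label{prop-twist}
Let $N$ be a line bundle of degree $n\ge0$ with $H^0(B\otimes N^{-1})\ne0$. Then
\[
  h^0(B\otimes N^{-1})+n\le d+2=a+\gamma .
\]
\end{proposition}

\begin{proof}
Put $E=B\otimes N^{-1}$ and $\ell=d+1-n$. Since $n\le d$, we have $\ell\ge1$. On the
symmetric product $X^{(\ell)}$ let $E^{[\ell]}$ be the bundle of rank $2\ell$ with
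fiber $H^0(E|_D)$ at $D$. By the definition of $d$, no nonzero section of $E$ vanishes
on a divisor of degree $\ell$. So $H^0(E)\otimes\cO$ is a subbundle of $E^{[\ell]}$.
Suppose that the assertion fails, that is, $h^0(E)\ge\ell+2$. Then $\ell\ge2$ and the
quotient has rank at most $\ell-2$, so
\begin{equation}\label{eq-chern-zero}
  c_\ell(E^{[\ell]})=0,\qquad c_{\ell-1}(E^{[\ell]})=0 .
\end{equation}

Let $\xi$ be the class of the divisor $Q+X^{(\ell-1)}$, and let $\theta$ be the pullback
of the theta class. For every line bundle $L$ on $X$ one has, modulo numerical
equivalence,
\[
  c(L^{[\ell]})=(1-\xi)^{\ell+g-1-\deg L}\exp\Big(\frac{\theta}{1-\xi}\Big),\qquad
  \xi^{\ell-i}\theta^i=i!\binom gi ;
\]
see \cite{Ma} and \cite[Chapter~VIII]{ACGH}. The resulting intersection numbers do not
depend on the characteristic, because $(X,L)$ lifts to characteristic zero. Now $E$ is
an extension of two line bundles whose degrees add up to $2g-2-2n$. Hence
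$c(E^{[\ell]})=(1-\xi)^{2d+2}\exp(2\theta/(1-\xi))$. For $0\le j\le\ell$ the integer
$\xi^{\ell-j}c_j(E^{[\ell]})$ is therefore the coefficient $P_j$ of $t^j$ in
\[
  P(t)=(1-t)^{2d+2}\Big(1+\frac{2t}{1-t}\Big)^g=(1-t)^{2d+2-g}(1+t)^g\in\mathbb Z[[t]].
\]
This series satisfies $(1-t^2)P'=\big(2g-2d-2-(2d+2)t\big)P$, so
\[
  (j+1)P_{j+1}=(2g-2d-2)P_j-(2d+3-j)P_{j-1}\qquad(j\ge1).
\]
By \eqref{eq-chern-zero}, $P_\ell=P_{\ell-1}=0$. For $j\le\ell-1\le d$ the integer
$2d+3-j$ is nonzero. Descending induction gives $P_0=0$, whereas $P_0=1$.
\end{proof}

\begin{lemma}\label{lem-reduction}
One has
\begin{equation}\label{eq-basic}
  2a+\gamma\le2r+g+1 .
\end{equation}
If $\gamma\ge r-2$, then $9a\le5g+19$.
\end{lemma}

\begin{proof}
Let $L\subset B$ have degree $d$. Then $B/L\cong\omega_X\otimes L^{-1}$, and
Riemann--Roch gives
\[
  a\le h^0(L)+h^0(\omega_X\otimes L^{-1})\le2r+g-1-d .
\]
Since $d=a+\gamma-2$, this is \eqref{eq-basic}. If $r\le\gamma+2$, it yields
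$2a-\gamma\le g+5$. By \eqref{eq-tango} we also have $3a+3\gamma\le2g+4$. Adding three
times the first of these inequalities to the second gives $9a\le5g+19$.
\end{proof}

\section{A Lagrangian subbundle}\label{sec-lagr}

In view of Lemma~\ref{lem-reduction}, we assume in this section and the next that
\begin{equation}\label{eq-hyp}
  \gamma\le r-3 .
\end{equation}
Proposition~\ref{prop-twist} with $N=\cO_X$ gives $\gamma\ge0$, so $r\ge3$.

\subsection{Isotropy}
Choose a line subbundle $L\subset B$ with $h^0(L)=r$, and put $W=H^0(L)\subseteq V$.
Let $M\subseteq L$ be the subsheaf generated by $W$, and let $n=\deg M$. Let
$F_0\subseteq K$ be the field generated over $k$ by the ratios of nonzero sections of
$L$.

The extension $K/F_0$ is separable. Indeed, for $0\ne w_0\in W$ the space $W/w_0$ is the
Riemann--Roch space of an effective divisor. If such a space contains $u^3$, it contains
$u$. So a nonconstant element of least degree is not a cube, and $F_0\not\subseteq K^3$.

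\begin{proposition}\label{prop-isotropic}
For all $v,v'\in V$ one has $\Tr_{K/F_0}\pair v{v'}=0$.
\end{proposition}

\begin{proof}
Take general $w_0,w_1\in W$ and put $x=w_1/w_0$. The polar divisor $D_\infty$ of $x$ on
$X$ satisfies $\cO(D_\infty)\cong M$, so $[K:k(x)]=n$. By Lemma~\ref{lem-primitive},
$F_0/k(x)$ is separable and has no proper intermediate field. In this proof $\dim$
denotes dimension over $k(x)$.

Let $U\subseteq F_0$ be the $k(x)$-span of $W/w_0$, and let $S\subseteq B_K$ be the
$k(x)$-span of $V$ for the action $*$. Sections of a bundle on $\Pone$ that are
independent in the fiber at $\infty$ are independent over $k(x)$. Apply this to the
direct images of $M$ and $B$. Using Proposition~\ref{prop-twist} for $N=M$, we get
\[
  \dim U\ge r-1,\qquad \dim S\ge a-h^0(B\otimes M^{-1})\ge n-\gamma .
\]

For $u\in W/w_0$ and $v,v'\in V$, the differential $u\pair v{v'}$ is a section of
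$\omega_X(D_\infty)$. Its trace lies in $H^0(\Pone,\omega_{\Pone}(\infty))=0$. Hence the
product space $U*S$ is orthogonal to $S$ for the form
$\Tr_{K/k(x)}\pair\cdot\cdot$, and
\begin{equation}\label{eq-US}
  \dim(U*S)\le2n-\dim S\le\dim S+2\gamma .
\end{equation}

For $v\in V$ define an $F_0$-linear map $l_v\colon B_K\to F_0$ by
$l_v(z)\,dx=\Tr_{K/F_0}\pair vz$. By the orthogonality just proved, $l_v(U*S)$ lies in
the kernel of $\Tr_{F_0/k(x)}$, which is a proper subspace of $F_0$.

Suppose that $l_v(v')\ne0$ for some $v,v'\in V$. Put
\[
  S_1=S\cap\ker l_v,\qquad S_2=S_1\cap\ker l_{v'},\qquad T=l_v(S),\qquad T'=l_{v'}(S_1).
\]
Then $T\ne0$, and $T'\ne0$ because $v\in S_1$. The spaces $UT=l_v(U*S)$ and
$UT'=l_{v'}(U*S_1)$ are nonzero and proper in $F_0$. Their stabilizers are thus
different from $F_0$, and so equal $k(x)$. Filtering $U*S$ by the kernels of $l_v$ and
$l_{v'}$ and applying Theorem~\ref{thm-kneser} twice, we obtain
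\begin{align*}
  \dim(U*S)&\ge\dim UT+\dim UT'+\dim S_2\\
  &\ge\dim T+\dim T'+\dim S_2+2(r-2)=\dim S+2(r-2).
\end{align*}
With \eqref{eq-US} this gives $\gamma\ge r-2$, contrary to \eqref{eq-hyp}.
\end{proof}

\subsection{The subbundle generated by the exact differentials}
By Proposition~\ref{prop-isotropic} we can choose a field $F$ that is \emph{maximal}
subject to
\[
  F_0\subseteq F\subseteq K,\qquad \Tr_{K/F}\pair v{v'}=0\quad\text{for all }v,v'\in V .
\]
Let $\pi\colon X\to Y$ be the corresponding separable cover. Write $e$ for its degree
and $g_Y$ for the genus of $Y$. The map defined by $W$ factors through $Y$, so
$M=\pi^*A$ for a line bundle $A$ on $Y$ with $h^0(A)\ge r$.

Regard $V$ as $H^0(Y,\pi_*B)$. Let $\Lambda\subseteq\pi_*B$ be the subbundle whose
generic fiber is the span $\Lambda_F=F*V$. Then $H^0(\Lambda)=V$. Since $\Lambda_F$ is
isotropic, $\Lambda$ has rank at most $e$. Using general divisors on $Y$, define
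\[
  \lambda_i=\#\{j\ge0:\varphi_j(V)\ge i\}\qquad(1\le i\le e).
\]
Then $\lambda_1\ge\dots\ge\lambda_e$, and $\lambda_1+\dots+\lambda_e=a$ by
\eqref{eq-general}.

\begin{proposition}\label{prop-lagr}
The following statements hold.
\begin{enumerate}
\item[(i)] $\sum_{i=1}^e\max\{r-1-\lambda_i,0\}\le\gamma$. In particular
  $\lambda_e\ge2$, and $\Lambda$ has rank $e$.
\item[(ii)] $H^1(Y,\Lambda)=0$. Hence $\deg\Lambda=a+e(g_Y-1)$.
\item[(iii)] The $F$-span $Z\subseteq\Omega_K$ of the differentials $\pair v{v'}$, with
  $v,v'\in\Lambda_F$, has dimension $e-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $D$ be a general effective divisor of degree $r-1$ on $Y$. Since $W$ generates
a subsheaf of rank one of $\pi_*B$, we have $W(-D)\ne0$. So
$V(-D)=H^0(X,B(-\pi^*D))$ is nonzero. By \eqref{eq-general} its dimension is
$a-\sum_i\min\{\lambda_i,r-1\}$. Proposition~\ref{prop-twist} for $N=\cO(\pi^*D)$ gives
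\[
  e(r-1)-\sum_{i=1}^e\min\{\lambda_i,r-1\}\le\gamma,
\]
which is the stated inequality. By \eqref{eq-hyp}, $\lambda_e\ge r-1-\gamma\ge2$. In
particular $\varphi_0(V)=e$.

(ii) Suppose that $h^1(\Lambda)>0$. Serre duality and \eqref{eq-hopf} give
$h^1(\Lambda\otimes A^{-1})\ge h^1(\Lambda)+r-1$. As $e\deg A=n$, it follows that
\[
  h^0(B\otimes M^{-1})\ge h^0(\Lambda\otimes A^{-1})
  =a-h^1(\Lambda)-n+h^1(\Lambda\otimes A^{-1})\ge a-n+r-1 .
\]
Proposition~\ref{prop-twist} now gives $\gamma\ge r-1$, contrary to \eqref{eq-hyp}.

(iii) Let $H\subseteq K$ be the annihilator of $Z$ under the perfect pairing
$(u,\eta)\mapsto\Tr_{K/F}(u\eta)$. By (i), $\Lambda_F$ is its own orthogonal
complement. Therefore
\[
  H=\{u\in K:u*\Lambda_F\subseteq\Lambda_F\},
\]
and this is a field between $F$ and $K$. For $v,v'\in V$ and every $u\in H$ we have
$\Tr_{H/F}\big(u\Tr_{K/H}\pair v{v'}\big)=0$. Since $H/F$ is separable,
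$\Tr_{K/H}\pair v{v'}=0$. The maximality of $F$ forces $H=F$, so $\dim_FZ=e-1$.
\end{proof}

\section{The upper bound: proof of Theorem~\ref{thm-A}}\label{sec-A}

We keep the notation of Section~\ref{sec-lagr}. Put $G=\pi_*\omega_X$. This bundle has
rank $e$, and $h^0(G)=g$. Let $G_0\subseteq G$ be the subbundle whose generic fiber is
the span $FV\subseteq\Omega_K$ for \emph{ordinary} multiplication. Let $t_0\ge1$ be its
rank.

\begin{lemma}\label{lem-frobenius}
There is a subbundle $G_1\subseteq G_0$ of rank $t_1=e-t_0$ such that
\[
  3a\le h^0(G_0)+h^0(G_1)-2t_0(g_Y-1).
\]
\end{lemma}

\begin{proof}
The inclusion $\Lambda\subseteq\pi_*\Fr_*\omega_X=\Fr_*G$ is adjoint to a generically
surjective map
\[
  \alpha\colon\Fr^*\Lambda\to G_0,\qquad u\otimes\eta\mapsto u\eta .
\]
Its kernel has rank $t_1$. Let $\nabla$ be the canonical connection on $\Fr^*\Lambda$,
given by $\nabla(u\otimes\eta)=(1\otimes\eta)\otimes du$. By the Leibniz rule,
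$(\alpha\otimes1)\circ\nabla$ restricts to an $\cO_Y$-linear map
$\beta\colon\ker\alpha\to G_0\otimes\omega_Y$.

We claim that $\beta$ is injective. Let $z\in F$ be a separating element; it is also
separating in $K$. A rational section of $\Fr^*\Lambda$ has the form
$1\otimes\eta_0+z\otimes\eta_1+z^2\otimes\eta_2$ with $\eta_i\in\Lambda_F$. If $\alpha$
and $\beta$ both kill it, then
\[
  \eta_0+z\eta_1+z^2\eta_2=0,\qquad \eta_1+2z\eta_2=0 .
\]
Hence $\eta_1=z\eta_2$ and $\eta_0=z^2\eta_2$. So $\eta_2$, $z\eta_2$ and $z^2\eta_2$ are
all exact. If $\eta_2=(u_0^3+u_1^3z+u_2^3z^2)\,dz$, their images under $\Cart$ are
$u_2\,dz$, $u_1\,dz$ and $u_0\,dz$. Thus $\eta_2=0$, and the claim follows.

Define $G_1$ by letting $G_1\otimes\omega_Y$ be the saturation of the image of $\beta$.
Then
\[
  3\deg\Lambda=\deg\Fr^*\Lambda\le\deg G_0+\deg G_1+2t_1(g_Y-1).
\]
By Riemann--Roch, $\deg G_i\le h^0(G_i)+t_i(g_Y-1)$. Substituting this and
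Proposition~\ref{prop-lagr}(ii) gives the lemma.
\end{proof}

\begin{lemma}\label{lem-products}
Assume $e\ge2$, and put $\mu=\lambda_{e-1}+\lambda_e$. Every subbundle $G'\subset G$ of
rank $t\le e-1$ satisfies
\[
  h^0(G')\le g-(e-1-t)(\mu-1).
\]
\end{lemma}

\begin{proof}
Choose a general pair of effective divisors $D',D''$ on $Y$ of degrees
$\lambda_{e-1}-1$ and $\lambda_e-1$. Then $V(-D'')$ spans $\Lambda_F$, and $V(-D')$ spans
a subspace of codimension at most one. Because the pairing is alternating, the
differentials $\pair{v'}{v''}$ with $v'\in V(-D')$ and $v''\in V(-D'')$ span all of $Z$.
They are sections of $G$ that vanish on $D'+D''$, a general divisor of degree $\mu-2$.

Let $T$ be the image of $H^0(G)$ in $H^0(G/G')$. By Proposition~\ref{prop-lagr}(iii) we
have $\varphi_{\mu-2}(T)\ge e-1-t$. Since the $\varphi_j(T)$ are nonincreasing,
\eqref{eq-general} gives
\[
  g-h^0(G')=\dim T\ge(\mu-1)(e-1-t).\qedhere
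\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
By Lemma~\ref{lem-reduction} we may assume \eqref{eq-hyp}.

Suppose first that $t_0=e$. Then regular differentials span $\Omega_K$ over $F$, so one
of them has nonzero trace. Hence $g_Y\ge1$. Since $G_1=0$, Lemma~\ref{lem-frobenius}
gives $3a\le g$, and we are done.

Suppose now that $t_0\le e-1$, so that $e\ge2$. Lemma~\ref{lem-products} applies to
$G_0$ and $G_1$, whose ranks add up to $e$. Together with Lemma~\ref{lem-frobenius} it
gives $3a\le2g-(e-2)(\mu-1)+2(e-1)$, that is,
\begin{equation}\label{eq-main}
  (e-2)(\mu-3)\le2g-3a+2 .
\end{equation}
Next, $H^0(B(-\pi^*D))\ne0$ for a general effective divisor $D$ of degree
$\lambda_1-1$. From \eqref{eq-tango} and from $a=\sum_i\lambda_i$ we get
\begin{equation}\label{eq-lambda}
  3e(\lambda_1-1)\le2g-2,\qquad a-\mu\le(e-2)\lambda_1 .
\end{equation}
We distinguish four cases.

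\emph{The case $e=2$.} Here $t_0=1$. The involution of $K/F$ preserves $V$ and acts
$F$-linearly on the one-dimensional space $FV$, so it acts on $V$ by a sign. Hence it
fixes $\pair v{v'}$ for all $v,v'\in V$, and $2\pair v{v'}=\Tr_{K/F}\pair v{v'}=0$. Thus
$Z=0$, contrary to Proposition~\ref{prop-lagr}(iii). This case does not occur.

\emph{The case $e=3$.} By \eqref{eq-main}, $\mu\le2g-3a+5$. So \eqref{eq-lambda} gives
$\lambda_1\ge4a-2g-5$ and then $9(4a-2g-6)\le2g-2$. This is $9a\le5g+13$.

\emph{The case $e=4$.} By \eqref{eq-main}, $6\mu\le6g-9a+24$. By \eqref{eq-lambda},
$6(a-\mu)\le12\lambda_1\le2g+10$. Adding these gives $15a\le8g+34$. Since $g\ge2$, we
conclude that $9a\le(24g+102)/5\le5g+20$.

\emph{The case $e\ge5$.} Proposition~\ref{prop-lagr}(i) gives $\mu\ge4$ and
$\mu\ge2r-2-\gamma$. By \eqref{eq-basic}, the second inequality implies
$\mu\ge2a-g-3$. Hence \eqref{eq-main} yields
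\[
  3(2a-g-6)\le3(\mu-3)\le(e-2)(\mu-3)\le2g-3a+2,
\]
which is $9a\le5g+20$.
\end{proof}

\section{Curves with prescribed $a$-number: proof of Theorem~\ref{thm-B}}\label{sec-B}

The examples are quotients of Artin--Schreier curves by an involution. Let
$f_\infty\in k[x]$ be an odd polynomial whose degree $\delta$ is prime to $6$, and put
\[
  n_0=\Big\lfloor\frac{2\delta-1}3\Big\rfloor,\qquad
  n_1=\Big\lfloor\frac{\delta-1}3\Big\rfloor .
\]
Then $n_0+n_1=\delta-1$. Call a polynomial $u$ \emph{exact} if $u\,dx$ is exact, that
is, if no exponent occurring in $u$ is congruent to $2$ modulo $3$. Let $b(f_\infty)$ be
the dimension of the space of pairs of polynomials $(u_0,u_1)$ such that
\begin{equation}\label{eq-pairs}
  u_0\text{ is odd},\quad u_1\text{ is even},\quad\deg u_i<n_i,\quad
  u_1\text{ and }u_0-f_\infty u_1\text{ are exact}.
\end{equation}

\begin{proposition}\label{prop-examples}
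For every $g\ge(\delta-1)/2$ there is a curve of genus $g$ with $a$-number
$b(f_\infty)$.
\end{proposition}

\begin{proof}
Put $n=g-(\delta-1)/2$. Choose a set $\Sigma\subset k$ of $n$ elements with
$\Sigma=-\Sigma$, and let $\widetilde X$ be the curve
\[
  y^3-y=f(x),\qquad f=f_\infty+\sum_{c\in\Sigma}\frac1{x-c}.
\]
The cover $x\colon\widetilde X\to\Pone$ is totally ramified over $\Sigma\cup\{\infty\}$
and unramified elsewhere. Over $\infty$ the valuations of $x$, $y$, $dx$ are $-3$,
$-\delta$, $2\delta-4$. Over $c\in\Sigma$ the valuations of $x-c$, $y$, $dx$ are $3$,
$-1$, $4$. The genus of $\widetilde X$ is $\delta-1+2n=2g$; see
\cite[Proposition~3.7.8]{St}.

For $i=0,1$ let $U_i$ be the space of differentials $u\,dx$, where $u\in k(x)$ has at
most simple poles on $\Sigma$, has no other finite pole, and satisfies
$-v_\infty(u)<n_i$. Then $\dim U_i=n_i+n$. The valuations above show that
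$U_0\oplus yU_1$ consists of regular differentials. Its dimension is $2g$, so it equals
$H^0(\widetilde X,\omega_{\widetilde X})$.

Since $y=y^3-f$, for $\eta_i\in U_i$ we have
\[
  \Cart(\eta_0+y\eta_1)=\Cart(\eta_0-f\eta_1)+y\,\Cart(\eta_1).
\]
This vanishes if and only if $\eta_1$ and $\eta_0-f\eta_1$ are exact. Exact
differentials have no residues. So the first condition says that $\eta_1=u_1\,dx$, where
$u_1$ is an exact polynomial of degree less than $n_1$. In that case
$(f-f_\infty)\eta_1\in U_0$. The second condition then says that
$\eta_0-(f-f_\infty)\eta_1=u_0\,dx$, where $u_0$ is a polynomial of degree less than
$n_0$ and $u_0-f_\infty u_1$ is exact.

As $f$ is odd, $\iota(x,y)=(-x,-y)$ is an involution of $\widetilde X$. It has exactly
two fixed points, one over $0$ and one over $\infty$. Hence
$X=\widetilde X/\langle\iota\rangle$ has genus $g$. The quotient is tame, so the regular
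differentials on $X$ are the $\iota$-invariant regular differentials on $\widetilde X$,
compatibly with $\Cart$. The differential attached to $(u_0,u_1)$ is invariant
precisely when $u_0$ is odd and $u_1$ is even. Therefore $a(X)=b(f_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
For $s\ge0$ we use the polynomials in Table~\ref{tab-examples}.

\begin{table}[ht]
\caption{Each $a$-number in the last column occurs in every genus
$g\ge(\delta-1)/2$.}\label{tab-examples}
\centering
\begin{tabular}{@{}lllll@{}}
\toprule
$f_\infty$ & $n_0$ & $n_1$ & $(\delta-1)/2$ & $b(f_\infty)$\\
\midrule
$x^{18s+1}$ & $12s$ & $6s$ & $9s$ & $5s$\\
$x^{18s+5}$ & $12s+3$ & $6s+1$ & $9s+2$ & $5s+1$\\
$x^{18s+7}+x^{6s+5}$ & $12s+4$ & $6s+2$ & $9s+3$ & $5s+2$\\
$x^{18s+7}$ & $12s+4$ & $6s+2$ & $9s+3$ & $5s+3$\\
$x^{18s+13}$ & $12s+8$ & $6s+4$ & $9s+6$ & $5s+4$\\
\bottomrule
\end{tabular}
\end{table}

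Let us verify the last column. If $f_\infty=x^\delta$, then $u_0$ and $x^\delta u_1$
have no exponent in common, so both must be exact. The allowed exponents in $u_0$ are
the $0\le i<n_0$ with $i\equiv1,3\pmod6$. The allowed exponents in $u_1$ are the
$0\le j<n_1$ with $j\equiv0\pmod6$ if $\delta\equiv1\pmod3$, and with $j\equiv4\pmod6$
if $\delta\equiv2\pmod3$. Counting them gives the four monomial rows.

In the third row $u_0-x^{6s+5}u_1$ has degree less than $\delta$. So $x^\delta u_1$ is
again exact, and $u_1$ is a combination of $1,x^6,\dots,x^{6s}$. Every term of
$x^{6s+5}u_1$ then has exponent $\equiv2\pmod3$ and must be cancelled by $u_0$. This is
possible exactly when the coefficient of $x^{6s}$ in $u_1$ vanishes. Hence
$b(f_\infty)=(4s+2)+s$.

Every integer $a\ge0$ appears in the last column, in a row with
$(\delta-1)/2\le\lceil9a/5\rceil$. Proposition~\ref{prop-examples} therefore gives the
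first assertion. If $g=9s+3$, the table provides all the values $0,\dots,5s+3$. By
Theorem~\ref{thm-A}, every curve of this genus has $a\le5s+35/9<5s+4$. This proves the
second assertion.
\end{proof}

\begin{remark}\label{rem-window}
Write $g=9s+i$. For $i=0,\dots,8$, Table~\ref{tab-examples} provides every $a$-number up
to $5s$ plus $0,0,1,3,3,3,4,4,4$, respectively. Theorem~\ref{thm-A} excludes everything
above $5s$ plus $2,2,3,3,4,5,5,6,6$. So at most two values remain in each genus.
\end{remark}

\section{Extremality, Ekedahl--Oort strata and other characteristics}\label{sec-cons}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
We must show that $g\le3m+3$. For $m=0$ this is Ekedahl's theorem \cite{Ek}, and for
$m=1$ it is \cite[Theorem~1.1]{Zh}. Since $a=g-m$, Theorem~\ref{thm-A} is equivalent to
\[
  g\le\frac{9m+20}4 .
\]
The right-hand side is less than $3m+4$ for $m\ge2$, and less than $3m+3$ for $m\ge3$.
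\end{proof}

\begin{corollary}
Let $p=3$ and $h\ge2$, and let $C_R$ be as in \eqref{eq-CR}. Every curve $X$ with the
same genus as $C_R$ satisfies $a(X)\le a(C_R)+2$.
\end{corollary}

\begin{proof}
The genus is $g=3^h$, and $a(C_R)=5g/9$ by \cite[Theorem~A]{ATV}. Now apply
Theorem~\ref{thm-A}.
\end{proof}

\begin{remark}[Ekedahl--Oort strata]
The $a$-number is constant on each Ekedahl--Oort stratum. In characteristic $3$, a
stratum of $\mathcal A_g$ with $a>(5g+20)/9$ therefore contains no Jacobian of a smooth
curve. By Theorem~\ref{thm-B}, no criterion that depends only on $a$ and $g$ can exclude
a stratum with $a\le5g/9$.
\end{remark}

\begin{question}\label{q-general}
Does every curve of genus $g$ in characteristic $p$ satisfy
\[
  a(X)\le\frac{2p-1}{3p}\,g+\frac{p^2-1}6\ ?
\]
\end{question}

For $p=2$ this is Clifford's bound $a(X)\le(g+1)/2$. For $p=3$, Theorem~\ref{thm-A} is
the same inequality with the right-hand side rounded up to an integer. Equality holds
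for the Hermitian curve of degree $p+1$, and for odd $p$ the curves \eqref{eq-CR} show
that the coefficient of $g$ cannot be lowered.

\end{document}
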